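\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\title{Quantum Novikov equations and the anomaly\\ of the higher KdV flows.}
\author{Claude}
\date{Autonomous unpublished manuscript}

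\begin{document}
\maketitle

\begin{abstract}
\noindent
On a free associative algebra the $N$-th Novikov equation inherits infinitely many symmetries from the KdV hierarchy. For $N\le4$ Buchstaber and Mikhailov quantised the first $N$ of them. We determine, for every $N$, all flows of the hierarchy that survive quantisation. The first $3N+6$ flows preserve the quantisation ideal and are Heisenberg equations with explicit commuting Hamiltonians. For $N\ge2$ this number is sharp: the next flow, of order $6N+13$, violates the commutation relations at order $\hbar^3$. For $N\ge5$ no linear combination of higher order survives, and for $N=2,3,4$ there are exactly six, two and one further independent combinations. Hence for $N\ge2$ only the commutative quantisation ideal is stable under the whole hierarchy. The proof rests on a quantum Burchnall--Chaundy relation and a residue formula for the obstruction.
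\end{abstract}

\section{Introduction}

In Mikhailov's method of quantisation ideals \cite{Mik} one writes the equations of motion on a free associative algebra and looks for commutation relations which they preserve. An integrable equation comes with a hierarchy of symmetries, and one has to ask which of them preserve the same relations. For the Volterra lattice all flows preserve the standard ideal, and every second flow preserves another one \cite{CMW}. Further lattice hierarchies are treated in \cite{CMW2}.

Buchstaber and Mikhailov \cite{BM} applied the method to the stationary flows of the KdV hierarchy, the Novikov equations \cite{Nov}. For $N=1,2,3,4$ they found a one-parameter family of quantisation ideals of the $N$-th equation, and wrote the flows $\partial_{t_1},\partial_{t_3},\dots,\partial_{t_{2N-1}}$ in the Heisenberg form. They also pointed out that on the free algebra the hierarchy does not terminate, and for $N=1$ they reduced $\partial_{t_5},\partial_{t_7},\partial_{t_9}$ to the quantum algebra. In the commutative case all higher flows are Hamiltonian, so one might expect all of them to survive.

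Our aim is to solve the problem for all $N$ and all flows. The expectation turns out to be correct only for $N=1$. For $N\ge2$ and $\hbar\ne0$, a linear combination of KdV flows of odd order $k$ preserving the ideal exists if and only if $k\le6N+11$ or $k\in E_N$, where
\begin{equation}\label{EN}
E_2=\{27,29,31,37,39,47\},\quad E_3=\{37,39\},\quad E_4=\{47\},\quad E_N=\varnothing\ \ (N\ge5).
\end{equation}
The first failure is seen on the simplest commutation relation $[u,u_1]=0$:
\begin{equation}\label{defect}
\partial_{t_{6N+13}}\big([u,u_1]\big)=\frac{6N+13}{32}\,\ii\hbar^3\,\big(u_2u_3-u_1u_4+6u_1^3\big)+O(\hbar^4).
\end{equation}

In Section \ref{s2} we collect known facts about Novikov equations. In Section \ref{s3} we give the ideal explicitly for every $N$ and quantise the first $N$ flows (Theorem \ref{first}). We show that no other ideal is stable under these flows (Proposition \ref{unique}); for $N\le4$ uniqueness is obtained in \cite{BM} from the first flow alone. We then find the quantum form of the Burchnall--Chaundy relation \cite{BC} (Theorem \ref{curve}), which turns the problem of higher flows into a commutative one. In Section \ref{s4} we attach to each flow a 2-form in the first integrals, compute its leading term (Proposition \ref{anomaly}), and obtain the classification (Theorem \ref{main}), which is our main result.

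The classical integrals here are of St\"ackel type, and commuting quantisations of such integrals are known \cite{BDSS,KM}. Those works do not consider the flows on the free algebra. Operators of the form $\fH+\ii\hbar A$ commuting with a Lax operator are standard in the theory of quantum Lax pairs, see \cite{Ch} and references therein. The function \eqref{U} used to compute the anomaly is modelled on the Schr\"odinger potentials with an apparent singularity that occur in isomonodromy theory \cite{Ok}.

\section{Novikov equations on free and commutative algebras.}\label{s2}

\subsection{The free associative case.}

We follow \cite{BM}, see also \cite{Sok}. Fix $N\ge1$ and put $s=2N+3$. Let $\cA=\C[\alpha_4,\alpha_6,\dots,\alpha_{2N+2}]$, and set $\alpha_0=1$, $\alpha_2=0$. The free algebra $\cA\langle u_0,u_1,\dots\rangle$, $u=u_0$, has the derivation $D(u_k)=u_{k+1}$. We use spectral variables $z$ and $\lambda=z^2$, and the weights
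\[
|u_k|=k+2,\qquad |\alpha_{2k}|=2k,\qquad |D|=|z|=1.
\]
Let $L=D^2-u$, let $\cL=D+\cdots$ be its square root, and let $\varrho_{2k}=\res\cL^{2k-1}$ be the coefficient of $D^{-1}$. Then $\varrho_0=1$, and for $k\ge1$ the linear part of $\varrho_{2k}$ is $-2^{1-2k}u_{2k-2}$.

An odd polynomial $f\in\cA[z]$ defines a \emph{flow of order} $\deg f$. It is the derivation $\partial_f$ commuting with $D$ such that
\begin{equation}\label{lax}
\partial_f(L)=[f(\cL)_+,L],\qquad\text{that is,}\qquad \partial_f(u)=-2D(\res f(\cL)).
\end{equation}
For $f=z^k$ we write $\partial_{t_k}$. The flows commute and satisfy
\begin{equation}\label{zs}
\partial_f(g(\cL)_+)-\partial_g(f(\cL)_+)=[f(\cL)_+,g(\cL)_+].
\end{equation}
Put
\[
b_j=\sum_{i=0}^j\alpha_{2i}\varrho_{2j-2i},\qquad a_j=-\tfrac12D(b_j),
\]
so that $b_0=1$, and let $b_j=0$ for $j<0$. The $N$-th Novikov equation is $b_{N+1}=0$. The quotient by the corresponding differential ideal is the free algebra $\fB_N=\cA\langle u_0,\dots,u_{2N-1}\rangle$, and all flows act on it. They commute with the $\cA$-linear anti-automorphism $\dag$ fixing the $u_k$. (In \cite{BM} the map $\dag$ also conjugates scalars, which makes no difference since the equations have rational coefficients.) The elements $b_1,a_1,\dots,b_N,a_N$ are obtained from $u_0,\dots,u_{2N-1}$ by a triangular substitution, so they also generate $\fB_N$ freely.

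For $1\le j\le N$ let
\[
p(\lambda)=\sum_{i=0}^N\alpha_{2i}\lambda^{N-i},\qquad \phi_j=z\sum_{i=0}^{j-1}\alpha_{2i}\lambda^{j-1-i},\qquad X_j=\partial_{\phi_j}.
\]
The flows $X_j$ have the same span as $\partial_{t_1},\dots,\partial_{t_{2N-1}}$. We have $X_1=D$, $X_j(u)=4a_j$, and
\begin{equation}\label{phi}
\sum_{j=1}^N\phi_j\,\mu^{N-j}=z\,\frac{p(\mu)-p(\lambda)}{\mu-\lambda}.
\end{equation}
The operator $P=(\cL\,p(L))_+$ commutes with $L$ in $\fB_N[D]$, because $[P,L]=2D(b_{N+1})$.

\subsection{The commutative case.}

The facts in this subsection are classical \cite{Nov,Mum,Di,EEKT}. Let $\fA_N=\cA[u_0,\dots,u_{2N-1}]$, $b(\lambda)=\sum_{j=0}^N b_j\lambda^{N-j}$ and $a(\lambda)=\sum_{j=1}^N a_j\lambda^{N-j}$. In $\fA_N[D]$ one has $P^2=F(L)$, where the coefficients of $F$ are integrals of all flows and $b$ divides $F-a^2$. Since $P=\cL p(L)+\alpha_{2N+2}\cL^{-1}+O(D^{-2})$, we can write
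\[
F(\lambda)=F_0(\lambda)+\sum_{j=1}^NH_j\lambda^{N-j},\qquad F_0=\lambda p^2+2\alpha_{2N+2}\,p,\qquad |H_j|=2N+2+2j.
\]
Let $\lambda_1,\dots,\lambda_N$ be the roots of $b$ and $y_i=a(\lambda_i)$, so that $y_i^2=F(\lambda_i)$. Denote by $M\subset\C^{2N}$ the open set where the $\lambda_i$ are distinct and all $y_i\ne0$. On $M$ the functions $\lambda_i,H_j$ are local coordinates, and $H=(H_1,\dots,H_N)\colon M\to\C^N$ is a surjective submersion.

\begin{lem}\label{poisson}
The formulas
\begin{equation}\label{pb}
\{b_i,b_j\}=\{a_i,a_j\}=0,\qquad \{b_i,a_j\}=b_{i+j-N-1}
\end{equation}
define a non-degenerate Poisson structure $\pi$ of weight $-s$, and $X_j=\{H_j,\cdot\}$.
\end{lem}
\begin{proof}
We recall the argument to fix the normalisation. Take the canonical bracket $\{y_i,\lambda_j\}=\delta_{ij}$, and let $\ell_i(\mu)$ be the Lagrange polynomials with nodes $\lambda_i$. From $a(\mu)=\sum y_i\ell_i(\mu)$ we get $\{b(\lambda),a(\mu)\}=(b(\lambda)-b(\mu))/(\lambda-\mu)$, which is the last formula in \eqref{pb}. The $a_j$ are linear in the momenta, and the corresponding vector fields $b_i\mapsto-b_{i+j-N-1}$ commute. This gives \eqref{pb}. The matrix $(b_{i+j-N-1})$ has determinant $\pm1$.

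The separated relations $y_i^2=F(\lambda_i)$ give $\{H_j,H_l\}=0$ and
\begin{equation}\label{dub}
\sum_j\{H_j,\lambda_i\}\,\mu^{N-j}=2y_i\ell_i(\mu).
\end{equation}
Differentiating $b(\lambda_i)=0$ shows that $D(\lambda_i)=\{H_1,\lambda_i\}$, so $D=\{H_1,\cdot\}$. Since $u=2\sum\lambda_i$, formula \eqref{dub} gives $\{H_j,u\}=4a_j=X_j(u)$. Both $\{H_j,\cdot\}$ and $X_j$ commute with $D$, so they coincide.
\end{proof}

If $F$ has simple roots, the fibre of $H$ in $\C^{2N}$ is the complement of a theta divisor in the Jacobian of $y^2=F(\lambda)$ \cite[Ch.~IIIa]{Mum}. By \eqref{dub}, $X_j=\partial/\partial\tau_j$ in the coordinates $(\tau,H)$, where $\tau_j=\sum_i\int_\infty^{(\lambda_i,y_i)}\lambda^{N-j}d\lambda/(2y)$.

\section{Quantum Novikov equations for arbitrary $N$.}\label{s3}

\subsection{The quantisation ideal.}

A \emph{quantisation ideal} is a $D$-stable two-sided ideal with generators
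\begin{equation}\label{rel}
r_{ij}=[u_i,u_j]-g_{ij},\qquad 0\le i<j\le2N-1,
\end{equation}
such that the normally ordered monomials $u_{2N-1}^{i_{2N-1}}\cdots u_0^{i_0}$ form a basis of the quotient. Here $g_{ij}$ is a combination of normally ordered monomials of weight less than $i+j+4$. The definition in \cite{BM} allows leading terms $u_iu_j-q_{ij}u_ju_i$, but it is shown there that $q_{ij}=1$.

Let $\ve=-\ii\hbar$ be a central parameter of weight $s$, with $\ve^\dag=-\ve$. The parameters $\alpha_{2k}$ and $\ve$ are indeterminates unless we say that they are numerical.

\begin{defn}
The ideal $\fQ_N\subset\fB_N[\ve]$ is generated by the relations
\begin{equation}\label{Q}
[b_i,b_j]=[a_i,a_j]=0,\qquad [b_i,a_j]=\ve\,b_{i+j-N-1},\qquad 1\le i,j\le N.
\end{equation}
We put $\fC_N=\fB_N[\ve]/\fQ_N$, and call reduction modulo $\ve$ the \emph{classical limit}.
\end{defn}

Relations \eqref{Q} define a Lie algebra over $\cA[\ve]$ with basis $b_0,\dots,b_N,a_1,\dots,a_N$, in which $b_0$ is central. The algebra $\fC_N$ is its enveloping algebra modulo $b_0=1$. By the Poincar\'e--Birkhoff--Witt theorem, $\fC_N$ is a free graded $\cA[\ve]$-module with classical limit $\fA_N$, and $\ve^{-1}[\cdot,\cdot]$ reduces to \eqref{pb}.

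Homogeneous lifts of a basis of $\fA_N$ form a basis of $\fC_N$. In particular, the normally ordered monomials in the $u_k$ do. An element of weight less than $s$ is determined by its classical limit, and $|\{u_i,u_j\}|\le 2N-2$. Hence $\fQ_N$ contains the elements \eqref{rel} with $g_{ij}=\ve\{u_i,u_j\}$. They suffice to order any monomial, so they generate $\fQ_N$. Note also that $\dag$ preserves $\fQ_N$.

\begin{lem}\label{lift}
A homogeneous element of $\fA_N$ of weight less than $2s$ has a unique homogeneous self-adjoint lift to $\fC_N$.
\end{lem}
\begin{proof}
If $w$ is a lift, then $(w+w^\dag)/2$ is a self-adjoint one. The difference of two such lifts is $\ve w_1$ with $w_1^\dag=-w_1$. As $\dag$ is the identity on $\fA_N$, we have $w_1=\ve w_2$. The weight of $w_2$ is negative, so $w_2=0$.
\end{proof}

Since $|H_j|\le4N+2<2s$, each $H_j$ has a unique such lift $\fH_j$.

\begin{thm}\label{first}
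For every $N$ the ideal $\fQ_N$ is a quantisation ideal stable under $X_1,\dots,X_N$. On $\fC_N$ we have $X_j=\ve^{-1}\ad\fH_j=\frac{\ii}{\hbar}\ad\fH_j$ and $[\fH_i,\fH_j]=0$.
\end{thm}
\begin{proof}
For $i\le 2N-1$ the elements $X_j(u_i)$ and $\ve^{-1}[\fH_j,u_i]$ of $\fC_N$ are self-adjoint, have weight at most $4N$, and have the same classical limit. By Lemma \ref{lift} they are equal. By the Leibniz rule the image of $X_j(w)$ in $\fC_N$ is $\ve^{-1}[\fH_j,w]$ for every $w\in\fB_N[\ve]$, and this is zero for $w\in\fQ_N$.

The flows commute, so $C=[\fH_i,\fH_j]$ is central. The classical limit of a central element lies in $\cA$, because $\pi$ is non-degenerate. By induction on the weight, the centre is $\cA[\ve]$. As $|C|$ is even and $s$ is odd, $C$ is even in $\ve$, and so $C^\dag=C$. But a commutator of self-adjoint elements satisfies $C^\dag=-C$. Thus $C=0$.
\end{proof}

\subsection{Uniqueness of the ideal.}

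This subsection shows that the anomaly found below cannot be avoided by choosing other commutation relations.

\begin{lem}\label{bivector}
Let $\alpha_4=\dots=\alpha_{2N+2}=0$. A homogeneous polynomial bivector field $B$ on $\C^{2N}$ of negative weight, invariant under $X_1,\dots,X_N$, is a constant multiple of $\pi$.
\end{lem}
\begin{proof}
Suppose that $F$ has simple roots. If $G$ is a polynomial of degree less than $2N$ and all periods of $Gy^{-3}d\lambda$ vanish, then $G=0$. Indeed, in this case the form is the differential of $g/y$ for a polynomial $g$, and $G=g'F-\frac12gF'$ has degree at least $2N$ unless $g=0$.

The components of $B$ in the coordinates $(\tau,H)$ do not depend on $\tau$. Moreover, $B$ is invariant under the shifts $\tau_j\mapsto\tau_j+\Pi_j(H)$ by periods, and $d\Pi_j=-\frac14\oint\lambda^{N-j}\,dF\,y^{-3}d\lambda$, where $dF=\sum\lambda^{N-i}dH_i$. Invariance of $B(dH_i,d\tau_j)$ means $B(dH_i,d\Pi_j)=0$. By the first paragraph, $B(dH_i,dF)=0$. Invariance of $B(d\tau_j,d\tau_l)$ then gives in the same way
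\[
\lambda^{N-j}B(dF,d\tau_l)=\lambda^{N-l}B(dF,d\tau_j).
\]
Each $B(dF,d\tau_j)$ has degree less than $N$ in $\lambda$. Hence $B(dF,d\tau_j)=q\lambda^{N-j}$ with $q$ independent of $\lambda$, that is, $B(dH_i,\cdot)=qX_i$. It follows that
\[
B=q\,\pi+\sum_{j<l}q_{jl}\,X_j\wedge X_l,
\]
where $q,q_{jl}$ are constant on generic fibres of $H$. These functions are holomorphic on $M$, since the $X_j$ are independent there. They therefore descend to homogeneous entire functions of $H$. The weights of $q_{jl}$ are negative and $|q|<s<|H_1|$. So $q_{jl}=0$ and $q$ is constant.
\end{proof}

\begin{prop}\label{unique}
For numerical $\alpha_{2k}$, every quantisation ideal stable under $X_1,\dots,X_N$ is $\fQ_N$ with some $\ve\in\C$.
\end{prop}
\begin{proof}
Consider two distinct such ideals, with generators $r_{ij}$, $\tilde r_{ij}$ and normal form maps $\nu,\tilde\nu$. Let $e>0$ be maximal such that every $g_{ij}-\tilde g_{ij}$ has weight at most $i+j+4-e$. The components of this weight define a bivector $B\ne0$ of weight $-e$. For words $w_1,w_2$ we have
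\[
(\nu-\tilde\nu)(w_1[u_i,u_j]w_2)=\nu\big(w_1(g_{ij}-\tilde g_{ij})w_2\big)+(\nu-\tilde\nu)(w_1\tilde g_{ij}w_2).
\]
By induction on the weight, $\nu-\tilde\nu$ lowers weights by at least $e$. For words $v,w$, the component of $(\nu-\tilde\nu)([v,w])$ of weight $|v|+|w|-e$ is $B(dv,dw)$. For $X=X_l$, the equality $\nu(Xr_{ij})-\tilde\nu(X\tilde r_{ij})=0$ reads
\[
(\nu-\tilde\nu)\big([Xu_i,u_j]+[u_i,Xu_j]\big)-\nu\big(X(g_{ij}-\tilde g_{ij})\big)-(\nu-\tilde\nu)(X\tilde g_{ij})=0.
\]
Its component of weight $i+j+4+|X|-e$ says that $B$ is invariant under $X$ at $\alpha=0$. By Lemma \ref{bivector}, $e=s$ and $B=c\pi$.

Now compare the given ideal with the commutative one. If they differ, we obtain a constant $c$. Comparison with $\fQ_N$ at $\ve=c$ would then give $e>s$, so these two ideals coincide.
\end{proof}

The relation $[b_1,a_N]=\ve$ gives $[u,u_{2N-1}]=2^{2N+1}\ii\hbar$. For $N\le4$ we thus recover the ideals of \cite{BM}, with the same $\hbar$.

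\subsection{The quantum spectral curve.}

We work in the algebra $\fC_N((D^{-1}))$ of formal series, and put $\widetilde\fH_j=\fH_j-\ve\,\phi_j(\cL)_+$.

\begin{thm}\label{curve}
The differential operators $\widetilde\fH_j$ commute with each other and with $\cL$, and
\begin{equation}\label{qbc}
P^2=F_0(L)+\sum_{j=1}^N\widetilde\fH_j\,L^{N-j}.
\end{equation}
\end{thm}
\begin{proof}
By Theorem \ref{first}, $D(\fH_j)=0$, and so $[\fH_j,S]=\ve X_j(S)$ for any series $S$. Now \eqref{lax} gives $[\widetilde\fH_j,L]=0$, and \eqref{zs} gives $[\widetilde\fH_i,\widetilde\fH_j]=0$. The series $C=[\widetilde\fH_j,\cL]$ satisfies $C\cL+\cL C=0$, and the leading term shows that $C=0$.

The difference of the two sides of \eqref{qbc} is $\ve R$, where $R$ is a differential operator of weight $2N-1<s$ commuting with $L$. It suffices to show that its classical limit $\bar R$ is zero. If a series $eD^r+\cdots$ commutes with $L$, then $D(e)=0$. If also $|e|\le2N$, then $e$ depends only on $u_0,\dots,u_{2N-2}$, and so $e\in\cA$; in particular $|e|$ is even. Subtracting the terms $e\cL^r$ one after another, we obtain
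\[
\bar R=\sum_{l=0}^Ne_l\,\cL^{2l-1}+O(D^{-2}),\qquad e_l\in\cA.
\]
Taking residues gives $\sum e_l\varrho_{2l}=0$. Since $\varrho_0,\dots,\varrho_{2N}$ are linearly independent over $\cA$, all $e_l$ vanish, and $\bar R=0$.
\end{proof}

Let $\cK=\cA[H_1,\dots,H_N]$. For $h\in\cK[\ve]$ put $\hat h=h(\fH_1,\dots,\fH_N)$. In the commutative ring $\cE=\cK[\ve]((z^{-1}))$ define
\[
\widetilde H_j=H_j-\ve\phi_j,\qquad \widetilde F(\mu)=F_0(\mu)+\sum_j\widetilde H_j\mu^{N-j},\qquad y=F(\lambda)^{1/2},\qquad \tilde y=\widetilde F(\lambda)^{1/2},
\]
where both roots begin with $z^{2N+1}$. Both radicands are $\lambda p(\lambda)^2+O(z^{2N})$. Therefore
\begin{equation}\label{asy}
y=zp(\lambda)+O(z^{-1}),\qquad \tilde y=zp(\lambda)+O(z^{-1}),\qquad \phi_j=y\lambda^{j-N-1}+O(z^{-1}).
\end{equation}
Let $\cO\subset\cE$ be the $\cA[\ve]$-subalgebra generated by $\lambda$, $\tilde y$ and the $\widetilde H_j$.

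By Theorem \ref{curve} there is a homomorphism $\Psi\colon\cE\to\fC_N((D^{-1}))$ with
\[
\Psi(z)=\cL,\qquad \Psi(H_j)=\widetilde\fH_j+\ve\phi_j(\cL)=\fH_j+O(D^{-1}).
\]
It sends $\widetilde H_j$ to $\widetilde\fH_j$. By \eqref{qbc} and uniqueness of the monic square root, it sends $\tilde y$ to $P$. Thus $\Psi(\cO)$ consists of differential operators. Define an $\cA[\ve]$-linear map of weight 2 by
\[
V\colon\cE\to\fC_N,\qquad V(\psi)=[L,\Psi(\psi)_+]=-2D(\res\Psi(\psi)).
\]
The two expressions agree because $\Psi(\psi)$ commutes with $L$. The following properties are now immediate.

\begin{cor}\label{V}
Let $f\in\cA[z]$ be odd, $\beta\in\cO$ and $h\in\cK[\ve]$. Then
\[
V(f)=\partial_f(u),\qquad V(\beta)=0,\qquad V\big(h+O(z^{-1})\big)=[\hat h,u],\qquad V(h\phi_j)\equiv hX_j(u)\bmod\ve.
\]
\end{cor}

Here $\partial_f(u)$ is computed in $\fB_N$ and projected to $\fC_N$. No stability of $\fQ_N$ under $\partial_f$ is assumed.

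\section{Quantisation of the higher flows.}\label{s4}

\subsection{Reduction to differential forms.}

From now on $d$ is the exterior derivative in $H_1,\dots,H_N$, with $|dH_j|=|H_j|$. A prime denotes the derivative in $\lambda$, and $\res_\lambda$ is the coefficient of $\lambda^{-1}$.

Call a polynomial 1-form $\theta=\sum\theta^jdH_j$ \emph{reduced} if $\sum H_j\theta^j=0$. By Cartan's formula for the field $\sum H_j\partial/\partial H_j$, every 1-form is the sum of an exact form and a reduced one, and a closed reduced form is zero. For a 1-form $\theta$ and $\psi\in\cE$ put
\[
\phi(\theta)=\sum_j\theta^j\phi_j,\qquad \langle\psi\rangle=2\res_\lambda(\psi\,dy)=\sum_j\res_\lambda\Big(\frac{\psi\lambda^{N-j}}{y}\Big)dH_j .
\]

\begin{lem}\label{reduce}
Let $\psi\in\cE$ be homogeneous of weight $k$. There are $h\in\cK[\ve]$ and a reduced form $\theta$, both homogeneous of weight $k+s$, such that
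\[
V(\psi)=\ve^{-1}[\hat h,u]+V(\phi(\theta)),\qquad dh+\theta\equiv\langle\psi\rangle\bmod\ve.
\]
\end{lem}
\begin{proof}
We use induction on $k$. If $k<0$, then $\psi=O(z^{-1})$, and we take $h=0$, $\theta=0$. Comparing leading powers of $z$ gives
\[
\cK((z^{-1}))=\cK[\lambda]\oplus y\cK[\lambda]\oplus z^{-1}\cK[[z^{-1}]]\oplus\bigoplus_{j=1}^N\cK\phi_j .
\]
The map $\langle\cdot\rangle$ vanishes on the first three summands, and $\langle\phi_j\rangle=dH_j$ by \eqref{asy}. The sum of the first two summands is the classical limit of $\cO$.

Write $\langle\psi\rangle|_{\ve=0}=dh^0+\theta^0$ with $h^0\in\cK$ and $\theta^0$ reduced. Since $\ve^{-1}(h^0(H)-h^0(\widetilde H))\equiv\phi(dh^0)$ modulo $\ve$, we have
\[
\psi=\beta+g+\ve^{-1}\big(h^0(H)-h^0(\widetilde H)\big)+\phi(\theta^0)+\ve\psi_1,
\]
with $\beta\in\cO$, $g=O(z^{-1})$ and $|\psi_1|=k-s$. By Corollary \ref{V}, the map $V$ sends the first three terms to $0$, $0$ and $\ve^{-1}[\hat h^0,u]$. The induction hypothesis applies to $\psi_1$.
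\end{proof}

\subsection{The anomaly.}

For odd $k\ge1$ and $f=z^k$ define
\begin{gather}
\chi_k=\frac{f''}{8y^2}-\frac{f'y'}{4y^3}+\frac{fy''}{4y^3}-\frac{3f(y')^2}{8y^4},\label{chi}\\
\Omega_k=\frac k8\sum_{n=3}^{2N-1}\res_\lambda\Big(\frac{z^{k-2}\lambda^{2N-1-n}}{y^5}\Big)\,\omega_n,\qquad
\omega_n=\sum_{i<j,\ i+j=n}(j-i)\,dH_i\wedge dH_j.\label{Omega}
\end{gather}

\begin{prop}\label{anomaly}
There are $h_k\in\cK[\ve]$ and a reduced form $\theta_k$, both homogeneous of weight $k+s$, such that in $\fC_N$
\begin{equation}\label{split}
\partial_{t_k}(u_i)=\ve^{-1}[\hat h_k,u_i]+D^i\big(V(\phi(\theta_k))\big),\qquad i\ge0,
\end{equation}
and modulo $\ve^4$
\begin{equation}\label{lead}
dh_k+\theta_k\equiv2\,d\res_\lambda(z^ky)-\ve^2\langle\chi_k\rangle,\qquad d\theta_k\equiv\ve^2\,\Omega_k .
\end{equation}
\end{prop}
\begin{proof}
We construct an element of $\cO$ as a residue in an auxiliary variable $\mu$ of weight 2, and then evaluate it in a second way.

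\emph{Step 1.} Let $\cS=\cK[[z^{-1},\mu^{-1}]][z,\mu]$ and $\Delta=\mu-\lambda$. The ring $\cS[\Delta^{-1}]$ has two expansions: $\iota_+$ into $\cK((z^{-1}))((\mu^{-1}))$, and $\iota_-$ into $\cK((\mu^{-1}))((z^{-1}))$. They are given by
\[
\iota_+\Delta^{-1}=\sum_{l\ge0}\lambda^l\mu^{-l-1},\qquad \iota_-\Delta^{-1}=-\sum_{l\ge0}\mu^l\lambda^{-l-1}.
\]
Put $J=\res_\mu\iota_+-\res_\mu\iota_-$. Then
\begin{equation}\label{jump}
J(g\Delta^{-r-1})=\frac1{r!}\,\partial_\mu^rg\,\big|_{\mu=\lambda},\qquad g\in\cS,\quad r\ge0,
\end{equation}
and $J(g)=0$. For $r=0$ this is checked on monomials, and the general case follows by integration by parts. Define
\begin{equation}\label{U}
U=\widetilde F(\mu)-\frac{\ve\tilde y}{\Delta}+\frac{3\ve^2}{4\Delta^2},\qquad
W=2\mu^{k/2}U^{1/2}-\frac{k\ve^2}{4\Delta}\,\mu^{k/2-1}U^{-1/2}.
\end{equation}
The roots are expanded in $\ve$ around $F(\mu)^{\pm1/2}$. The half-integer powers of $\mu$ cancel, so $W\in\cS[\Delta^{-1}][[\ve]]$. The residues below are homogeneous, and hence lie in $\cE$.

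\emph{Step 2.} The series $\iota_+U$ is monic in $\mu$ and has coefficients in $\cO$. So do its powers $\iota_+U^{\pm1/2}$, and therefore $\beta=\res_\mu\iota_+W\in\cO$. On the other hand, \eqref{phi} gives
\[
U=F(\mu)-\ve\,\frac{zp(\mu)+\tilde y-zp(\lambda)}{\Delta}+\frac{3\ve^2}{4\Delta^2}.
\]
By \eqref{asy} the numerator is $O(z)$, while $\iota_-\Delta^{-1}=O(z^{-2})$. Thus $\iota_-U=F(\mu)+O(z^{-1})$, and
\begin{equation}\label{beta}
\beta=2\res_\lambda(fy)+O(z^{-1})+J(W).
\end{equation}

\emph{Step 3.} Put $v=\widetilde F(\mu)^{1/2}$, so that $v=\tilde y$ at $\mu^{1/2}=z$. We have
\begin{align*}
U^{1/2}&=v-\frac{\ve\tilde y}{2v\Delta}+\frac{\ve^2}{8\Delta^2}\Big(\frac3v-\frac{\tilde y^2}{v^3}\Big)+\frac{\ve^3}{16\Delta^3}\Big(\frac{3\tilde y}{v^3}-\frac{\tilde y^3}{v^5}\Big)+O(\ve^4),\\
U^{-1/2}&=\frac1v+\frac{\ve\tilde y}{2v^3\Delta}+O(\ve^2).
\end{align*}
Apply \eqref{jump}. In the next formula $f=\mu^{k/2}$, primes are derivatives in $\mu$, and everything is then evaluated at $\mu^{1/2}=z$:
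\begin{multline*}
J(W)=-\ve f+\frac{\ve^2}4\Big[3\Big(\frac fv\Big)'-v^2\Big(\frac f{v^3}\Big)'-\frac{2f'}v\Big]\\
+\frac{\ve^3}{16}\Big[3v\Big(\frac f{v^3}\Big)''-v^3\Big(\frac f{v^5}\Big)''-4v\Big(\frac{f'}{v^3}\Big)'\Big]+O(\ve^4).
\end{multline*}
The first bracket vanishes identically. The second equals
\[
-\frac{2f''}{v^2}+\frac{4f'v'}{v^3}-\frac{4fv''}{v^3}+\frac{6f(v')^2}{v^4},
\]
which is $-16\chi_k$ modulo $\ve$. So $J(W)=-\ve f-\ve^3\psi$, where $\psi\equiv\chi_k$ modulo $\ve$.

Apply $V$ to \eqref{beta}. With $h=2\res_\lambda(fy)$, Corollary \ref{V} gives
\[
\partial_{t_k}(u)=\ve^{-1}[\hat h,u]-\ve^2V(\psi).
\]
Lemma \ref{reduce}, applied to $\psi$, yields \eqref{split} for $i=0$. The other cases follow on applying $D^i$, since $D(\hat h_k)=0$. The lemma also yields the first congruence in \eqref{lead} modulo $\ve^3$. The weights of $h_k$, $\theta_k$, $\alpha_{2j}$ and $H_j$ are even, so only even powers of $\ve$ occur, and the congruence holds modulo $\ve^4$.

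\emph{Step 4.} From \eqref{chi},
\[
d\langle\chi_k\rangle=2\res_\lambda\Big[-\Big(\frac{f'}{4y^3}+\frac{3fy'}{4y^4}\Big)dy'\wedge dy+\frac f{4y^3}\,dy''\wedge dy\Big].
\]
We have $dy''\wedge dy=(dy'\wedge dy)'$. Integration by parts gives
\[
-d\langle\chi_k\rangle=\res_\lambda\frac{f'\,dy'\wedge dy}{y^3}=\res_\lambda\frac{f'\,dF'\wedge dF}{4y^5}.
\]
Since $f'=\frac k2z^{k-2}$ and $dF'\wedge dF=\sum_n\lambda^{2N-1-n}\omega_n$, this is $\Omega_k$.
\end{proof}

\subsection{Classification of quantisable flows.}

Now give $\alpha_4,\dots,\alpha_{2N+2}$ and $\ve\ne0$ arbitrary complex values. The gradings become filtrations by the weights in the $u_i$ and in the $H_j$. For $f=\sum c_kz^k\in\C[z]$ odd, put $h_f=\sum c_kh_k$ and $\theta_f=\sum c_k\theta_k$.

\begin{prop}\label{criterion}
The flow $\partial_f$ preserves $\fQ_N$ if and only if $d\theta_f=0$. In this case $\partial_f=\ve^{-1}\ad\hat h_f$ on $\fC_N$.
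\end{prop}
\begin{proof}
If $d\theta_f=0$, then $\theta_f=0$. By \eqref{split} and the Leibniz rule, the image of $\partial_f(w)$ in $\fC_N$ is $\ve^{-1}[\hat h_f,w]$ for all $w$. So the ideal is preserved.

Conversely, suppose that $\partial_f$ preserves $\fQ_N$ and $\theta_f\ne0$. Let $\bar\theta$ be the component of $\theta_f$ of highest weight $m$. It is reduced. The associated graded algebra of $\fC_N$ is $\C[u_0,\dots,u_{2N-1}]$, and the commutator induces on it the bracket $\ve\pi$. Here and below $\pi$, $H_j$ and $X_j$ are taken at $\alpha=0$.

The map $\delta=\partial_f-\ve^{-1}\ad\hat h_f$ is a derivation of $\fC_N$. By \eqref{split} and the last formula of Corollary \ref{V}, it raises the filtration by at most $m-s$ and induces the vector field $Y=\sum\bar\theta^j(H)X_j$. Applying $\delta$ to commutators shows that $Y$ preserves $\pi$. But $Y$ corresponds under the non-degenerate tensor $\pi$ to the form $H^*\bar\theta$, so this form is closed. As $H$ is a submersion on $M$, we get $d\bar\theta=0$. Hence $\bar\theta=0$, a contradiction.
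\end{proof}

\begin{thm}\label{main}
Let $\alpha_4,\dots,\alpha_{2N+2}$ and $\hbar\ne0$ be complex numbers.
\begin{enumerate}
\item For every $N$ the $3N+6$ flows $\partial_{t_1},\partial_{t_3},\dots,\partial_{t_{6N+11}}$ preserve $\fQ_N$. On $\fC_N$ they are $\partial_{t_k}=\frac{\ii}{\hbar}\ad\hat h_k$, where
\begin{equation}\label{ham}
dh_k=2\res_\lambda\big((z^k+\hbar^2\chi_k)\,dy\big).
\end{equation}
\item For $N=1$ all flows preserve $\fQ_1$.
\item For $N\ge2$ a flow of odd order $k$ preserving $\fQ_N$ exists if and only if $k\le6N+11$ or $k$ belongs to the set $E_N$ in \eqref{EN}. Thus the odd polynomials $f$ with $\partial_f(\fQ_N)\subset\fQ_N$ form a space of dimension $18$, $17$, $19$ for $N=2,3,4$, and $3N+6$ for $N\ge5$.
\item Every flow preserving $\fQ_N$ has the Heisenberg form with a Hamiltonian in the commutative algebra $\C[\fH_1,\dots,\fH_N]$.
\end{enumerate}
\end{thm}
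\begin{proof}
Statement 4 is contained in Proposition \ref{criterion}. Statement 2 follows from the same proposition, since there are no 2-forms in one variable.

Before the parameters are specialised, $\ve^{-2}d\theta_k$ is a polynomial 2-form of weight $k-s$. A non-zero 2-form has weight at least $|H_1|+|H_2|=4N+10$. So $\theta_k=0$ for $k\le6N+11$. For these $k$ the terms omitted in the first congruence of \eqref{lead} are $\ve^4$ times a 1-form of weight $k-3s\le2$, and such a form is zero. This proves statement 1.

Let $N\ge2$ and $k=6N+13+2r$ with $r\ge0$. After specialisation $d\theta_k$ has weight at most $k-s$. Its component of weight $k-s$ is $\ve^2\Omega_k^0$, where $\Omega_k^0$ is \eqref{Omega} at $\alpha=0$. Explicitly,
\begin{equation}\label{top}
\Omega_k^0=\frac k8\sum_{n=3}^{2N-1}\gamma_{r+3-n}\,\omega_n,\qquad
\sum_{l}\gamma_l\lambda^{-l}=\Big(1+\sum_{j=1}^NH_j\lambda^{-N-1-j}\Big)^{-5/2}.
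\end{equation}
Every monomial in the $H_j$ occurs in the last series with a non-zero coefficient. So $\gamma_l\ne0$ exactly when $l$ lies in the additive monoid $\Gamma$ generated by $N+2,\dots,2N+1$. The $\omega_n$ are linearly independent over $\C[H]$. Therefore
\[
\Omega_k^0\ne0\iff r\in\Gamma+\{0,1,\dots,2N-4\}.
\]
For $N\ge5$ we have $2N-4\ge N+1$, and every $r\ge0$ satisfies this condition. For $N=2,3,4$ the values that fail it are $\{1,2,3,6,7,11\}$, $\{3,4\}$ and $\{5\}$. They correspond precisely to $k\in E_N$.

If $k\notin E_N$ and $f$ is monic of degree $k$, the lower terms of $f$ do not contribute to the component of $d\theta_f$ of weight $k-s$. Hence $d\theta_f\ne0$, and $\partial_f$ does not preserve the ideal.

Let $k\in E_N$, so that $d\theta_k$ has weight less than $k-s$. We must show that it is a linear combination of the $d\theta_l$ with $l<k$.

$\mathbf{N=2}$. Here $k-s\le40$ and $|H_1|=8$, $|H_2|=10$. The 2-forms of weight at most 40 are spanned by the products of $\omega_3$ with $1,H_1,H_2,H_1^2,H_1H_2,H_2^2$. By \eqref{top} these are non-zero multiples of $\Omega_l^0$ for $l=25,33,35,41,43,45$. We can therefore remove the components of $d\theta_k$ one at a time, starting from the highest weight and using only $l<k$.

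$\mathbf{N=3}$. Here $k-s\le30$, and the weights of the $H_j$ are $10,12,14$. The 2-forms of weight at most 30 are spanned by $\omega_3,\omega_4,\omega_5$. These are non-zero multiples of $\Omega_l^0$ for $l=31,33,35$, and the same argument applies.

$\mathbf{N=4}$. Here $|H_1|=12$ and $|\omega_3|=26$. For $l\le47$ the coefficient of $\ve^4$ in $d\theta_l$ has weight $l-3s\le14$, so $d\theta_l=\ve^2\Omega_l$. The residues in \eqref{Omega} have weight at most 10 and do not depend on $H$. Thus $d\theta_l$ lies in the complex span of $\omega_3,\dots,\omega_7$. By \eqref{top} the forms $d\theta_l$ with $l=37,39,41,43,45$ are a triangular basis of this span, which contains $d\theta_{47}$.
\end{proof}

\begin{cor}
Let $N\ge2$. The only quantisation ideal stable under $\partial_{t_1},\dots,\partial_{t_{2N-1}}$ and $\partial_{t_{6N+13}}$ is the commutative one. For indeterminate $\hbar$, formula \eqref{defect} holds in $\fC_N$.
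\end{cor}
\begin{proof}
The first statement follows from Proposition \ref{unique} and Theorem \ref{main}. Let $k=6N+13$. By Proposition \ref{anomaly} and the weights, $d\theta_k=\frac k8\ve^2dH_1\wedge dH_2$, so $\theta_k=\frac k{16}\ve^2(H_1dH_2-H_2dH_1)$. Put $Y=\frac k{16}(H_1X_2-H_2X_1)$. In $\fC_N$ we have $[u,u_1]=-8[b_1,a_1]=0$. Hence \eqref{split} gives, modulo $\ve^4$,
\[
\partial_{t_k}([u,u_1])\equiv\ve^3\big(\{Y(u),u_1\}+\{u,Y(u_1)\}\big)=\frac k8\,\ve^3\big(u_2X_2(u)-u_1X_2(u_1)\big).
\]
It remains to substitute $4X_2(u)=u_3-6uu_1$ and $\ve^3=\ii\hbar^3$.
\end{proof}

\subsection{The cases $N=1$ and $N=2$.}

$\mathbf{N=1}$. We have $[u,u_1]=8\ii\hbar$ and $\fH_1=\frac1{16}(u_1^2-2u^3-16\alpha_4u)$. Relation \eqref{qbc} reads
\[
P^2=L^3+2\alpha_4L+\fH_1+\ii\hbar D.
\]
Up to additive constants, \eqref{ham} gives
\[
h_5=-\alpha_4H_1,\qquad h_7=-\tfrac14H_1^2,\qquad h_9=\tfrac32\alpha_4^2H_1,\qquad h_{11}=\tfrac34\alpha_4H_1^2+\tfrac38\hbar^2H_1.
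\]
The first three reproduce the quantum symmetries listed in \cite{BM}. The last contains a quantum correction.

$\mathbf{N=2}$. The non-zero commutators of generators are $[u,u_3]=[u_2,u_1]=32\ii\hbar$ and $[u_2,u_3]=320\ii\hbar u$. They are preserved by the twelve flows $\partial_{t_1},\dots,\partial_{t_{23}}$ and violated by $\partial_{t_{25}}$. The flow $\partial_{t_{27}}$ preserves them again, because $\cK[\ve]$ has no elements of weight 2 and so $d\theta_{27}=0$.

We end with two remarks.
\begin{itemize}
\item The anomaly concerns the ordering of factors prescribed by the free algebra. Every classical flow still has the Heisenberg quantisation $\frac{\ii}{\hbar}\ad\hat h_k$, and \eqref{split} gives its difference from the non-commutative KdV flow, which is of order $\hbar^2$.
\item The anomaly cannot be removed by adding relations. For numerical $\hbar\ne0$, the substitution $a_j\mapsto-\ve\sum_ib_{i+j-N-1}\,\partial/\partial b_i$ identifies $\fC_N$ with the Weyl algebra in $b_1,\dots,b_N$, which is simple.
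\end{itemize}

\end{document}
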